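# Convergence to the critical attractor of logistic-like maps: Sawtooth oscillations and breakdown of the power law at large inflexion

Claude

*Autonomous unpublished manuscript*

## Abstract

At the onset of chaos, a uniform ensemble of orbits of $x\mapsto1-a|x|^z$ contracts towards the Feigenbaum attractor. The volume it occupies is usually described by a power law with log-periodic oscillations. We prove that this description fails for every sufficiently large real $z$: the volume decays more slowly along the times $2^n$ than at typical times, and has no single exponent. For every even $z$ we obtain the exact exponent of the time-averaged volume, and show that the sign of one constant $\kappa$ decides whether it equals the geometric exponent $\mu$ of the attractor. When $\kappa>0$, which we verify for the standard logistic map, we find the exact asymptotic form of the volume at typical times. It is $(\ln t/t)^\mu$ times an explicit sawtooth whose amplitude depends on $\mu$ alone.

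## I. Introduction

One-dimensional dissipative maps are among the simplest systems in which the relaxation of an ensemble can be followed in detail. At the accumulation point of period doublings the Lyapunov exponent vanishes and the attractor is a Cantor set. Relaxation is then slow, and it is natural to ask which property of the attractor sets its rate.

De Moura, Tirnakli and Lyra [1] studied this question numerically for maps with inflexion $z$. They counted the cells $W(t)$ occupied by an initially uniform ensemble and proposed
$$W(t)=t^{-\mu}\,\Pi(\ln t),\tag{1}$$
with $\Pi$ periodic, as in other systems with discrete scale invariance [2]. They found $\mu\simeq0.71$ for $z=2$, fitted $\mu\propto(1-d_f)^2$ to the dimension $d_f$ of the attractor, and asked what controls the amplitude of $\Pi$.

Grassberger [3], building on Ref. [4], argued for $z=2$ that $W(t)$ scales as the total length of the intervals covering the attractor at level $\log_2t$. This gives $\mu=0.800138\ldots$. Robledo and Moyano [5] related the oscillations to the successive opening of the gaps of the attractor, and further simulations appear in Ref. [6]. These arguments are heuristic, and the one in Ref. [3] gives roughly equal statistical weight to all intervals of a level.

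In this work we keep the picture of successive gaps and determine those weights. The weight of an interval depends on the binary digits of the time, and it competes with the length of the interval. If weight wins, the oscillation can be computed exactly. If length wins, the intervals that carry most of the length are nearly empty at most times, and no law of the form (1) holds. We prove that both cases occur. No simulations are used, and the only computer-assisted input to the proofs is Lanford's enclosure of the Feigenbaum function.

## II. The convergence to the critical attractor at a fixed sampling ratio

Let $f(x)=1-a|x|^z$ on $[-1,1]$, with $z>1$ and $a$ at the accumulation of period doublings. This means that the recursion
$$f_0=f,\qquad \lambda_k=-f_k(1),\qquad f_{k+1}(x)=-\lambda_k^{-1}f_k(f_k(\lambda_kx))\tag{2}$$
gives even unimodal self-maps of $[-1,1]$ with $0<\lambda_k<b_k:=f_k(\lambda_k)$ for all $k$. Write $\alpha_k=1/\lambda_k$, and let $\varphi_k$ be the positive inverse branch of $f_k$.

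Divide $[-1,1]$ into $N$ equal cells and take $rN$ independent uniform initial points, with the sampling ratio $r>0$ fixed. Let $\rho_t$ be the density of the image of Lebesgue measure under $f^t$, so that $\rho_0=1$. The population of a cell is binomial, and Lebesgue's differentiation theorem gives
$$w(t):=\lim_{N\to\infty}\frac{\langle W(t)\rangle}{N}=\frac12\int_{-1}^1\big(1-e^{-r\rho_t(x)}\big)\,dx.\tag{3}$$
We also use the time average $\bar w_n=2^{-n}\sum_{2^n\le t<2^{n+1}}w(t)$. A statement holds *at typical times* if it holds on a set of integers of natural density one.

**Theorem 1.** *Let $z\ge10^9$ be real and put $u=\ln(50z^3)$. For every $r>0$,*
$$w(t)\ge t^{-3u/z}\ \text{ for large } t=2^n,\qquad w(t)\le t^{-1/(1000u^2)}\ \text{ at typical times}.$$
*Since $3u/z<1/(1000u^2)$, the ratio $\ln w(t)/\ln t$ has no limit.*

Exact exponents require the convergence of renormalization:

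**(H)** $\lambda_k\to\lambda$, and $\varphi_k\to\varphi$ in $C^2$ on compact subintervals of $(-\lambda,1)$, both exponentially fast.

This holds for every even $z$, because $f_k$ then converges exponentially, as an analytic map, to a fixed point $g$ of (2) [7]. Put $\alpha=1/\lambda$. The identity $\varphi(y)=\alpha\varphi(\varphi(-\lambda y))$ extends $\varphi$ to $(-\alpha,1)$. With $\bar\varphi=-\varphi$, define
$$T_0(y)=S_0(y)=-\lambda y,\qquad T_1(y)=\varphi(-\lambda y),\qquad S_m^\pm(y)=\pm\bar\varphi^{\,m}(-\lambda y)\quad(m\ge1),\tag{4}$$
where powers denote iterates. The maps $T_0,T_1$ are Feigenbaum's presentation functions [8]. For $j=\sum_{l<n}j_l2^l$ in binary, put
$$D_n(j)=|(T_{j_0}\circ\cdots\circ T_{j_{n-1}})'(0)|.$$
Let $A_n(i)$ be the sum of $|(S^\pm_{m_0}\circ\cdots\circ S^\pm_{m_{n-1}})'(0)|$ over all signs and all $m_l\ge0$ with $\sum m_l2^l=i$. There is no sign to choose when $m_l=0$. Thus $D_n$ measures lengths, while $A_n$ measures the initial conditions that need $i$ steps to descend $n$ levels. With sums over $0\le i,j<2^n$, set
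$$P(s)=\lim\frac1n\ln\sum_jD_n(j)^s,\qquad Q(s)=\lim\frac1n\ln\sum_iA_n(i)^s,\qquad h=-\lim\frac1{n2^n}\sum_i\ln A_n(i).\tag{5}$$
These limits exist (Sec. V). The pressure $P$ is convex and analytic, and $P(d_f)=0$ [9]. Finally, put
$$\mu=-\frac{P(1)}{\ln2},\qquad\chi=-P'(1),\qquad\kappa=\chi-h.$$
Here $\mu$ is the total-length exponent of Ref. [3]. The intervals that dominate the length at level $k$ have size about $e^{-\chi k}$, and at a typical time they carry mass about $e^{-hk}$.

**Theorem 2.** *Assume (H). Then $\limsup_{t\to\infty}\ln w(t)/\ln t=-\mu$, and*
$$\bar\mu:=-\lim_{n\to\infty}\frac{\log_2\bar w_n}{n}=1-\frac1{\ln2}\min_{0\le s\le1}\big[P(s)+Q(1-s)\big].\tag{6}$$
*One has $\bar\mu\ge\max(\mu,1-d_f)$, and $\bar\mu=\mu$ if and only if $\kappa\ge0$. If $\kappa<0$, then $\ln w(t)/\ln t$ has no limit.*

**Theorem 3.** *Assume (H) and $\kappa>0$. Let $\Lambda$ be the modulus of the multiplier of $g$ at its positive fixed point. As $t\to\infty$ through typical times,*
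$$w(t)=(1+o(1))\,C_*\Big(\frac{\ln t}{t}\Big)^{\mu}\,2^{\mu\{\xi(t)\}},\qquad\xi(t)=\log_2\frac{t\ln\Lambda}{\kappa\log_2t}.\tag{7}$$
*Here $\{\cdot\}$ is the fractional part, and $C_*>0$ does not depend on $r$. For $z=2$ one has $\kappa>0.01$, so (7) holds for the standard logistic map.*

## III. The geometry of the attractor and the times of entry

In this section $z>1$ is arbitrary and (H) is not assumed. Positive constants $c,C$, and those implied by $\asymp$, may depend on $z$ and $r$, but not on levels or times.

Call a diffeomorphism $H$ of an open interval *regular* if $|H'|^{-1/2}$ is concave, that is, if its Schwarzian derivative is nonnegative. We use three standard facts [10].

- Compositions of regular maps are regular.
- A regular map does not increase the cross-ratio $|\Delta||G|/(|L||R|)$ of an interval $\Delta$ split into consecutive pieces $L,G,R$. In particular it does not expand the hyperbolic metric.
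- At distance $\delta$ from the ends of the domain, $|(\ln|H'|)'|\le2/\delta$. This is Koebe's distortion bound.

Let $p_k\in(\lambda_k,b_k)$ be the fixed point of $f_k$ and $\Lambda_k=|f_k'(p_k)|$. Put $B_0=\infty$, $B_k=\alpha_{k-1}$, $u=\ln(50z^3)$ and $\varepsilon=2u/(z-1)$. The next lemma is an explicit version of the real a priori bounds. Similar cross-ratio estimates are used for fixed points of large order in Ref. [11].

**Lemma 1.** *The map $\psi_k=\varphi_k^z$ (a power, not an iterate) extends to a decreasing regular map on $(-B_k,B_k)$, and $\varphi_k$ is regular from $(-B_k,1)$ into $(0,B_k)$. Moreover,*
$$1+\frac1{2z}<\frac1{p_k}<\alpha_k\le e^{\varepsilon},\qquad\Lambda_k\ge1+c,\qquad b_k\le1-c.\tag{8}$$
*For $0<x\le1$ and $y=f_k(x)$,*
$$|xf_k'(x)|\le z(1-y)[1+2z(1-y)],\qquad|f_k'(x)|\le50z^3x^{z-1}.\tag{9}$$

*Proof.* The map $\psi_0(y)=(1-y)/a$ is affine, the $z$-th root is regular, and
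$$\psi_{k+1}(y)=\alpha_k^z\,\psi_k(\varphi_k(-\lambda_ky)).\tag{10}$$
By induction the right side is defined and regular for $|y|<\alpha_k$. For $-\alpha_k<y<1$ we have $\varphi_k(-\lambda_ky)\in(0,1)$, so $\varphi_{k+1}(y)<\alpha_k\varphi_k(0)<\alpha_k$. This proves the first sentence.

We now drop the index $k$. The map $\varphi$ sends $(0,1)$ onto $(0,x_*)$, where $x_*=\varphi(0)<1$. Comparing the hyperbolic metrics at $p$ gives
$$\Lambda\ge\frac{x_*(1-p)}{x_*-p}\ge1+p(1-x_*)>1.\tag{11}$$

Suppose inductively that $B-1\ge1/(2z)$. Concavity gives $|\psi'(y')|\le|\psi'(y)|(B-y)^2/(B-y')^2$ for $y<y'<1$. Integrating up to $1$, where $\psi=0$, we get
$$\frac{\psi(y)}{|\psi'(y)|}\le(1-y)\Big(1+\frac{1-y}{B-1}\Big).$$
Since $|xf'(x)|=z\psi/|\psi'|$, the first bound in (9) follows. At $x=y=p$ it gives $1<\Lambda\le v(1+2v)$, with $v=z(1-p)/p$. Hence $v>1/2$, which closes the induction.

By concavity, the distortion of $\psi$ on $[-1,1]$ is at most $(B+1)^2/(B-1)^2\le25z^2$. The mean of $|\psi'|$ on $[-\lambda,1]$ lies in $(\frac12,1)$. Thus $1/(50z^2)\le|\psi'|\le25z^2$ on $[-1,1]$, which gives the second bound in (9). The chain rule at $\lambda_kp_{k+1}$ yields $1<\Lambda_{k+1}\le(50z^3)^2\lambda_k^{z-1}$, so $\alpha_k\le e^\varepsilon$. Finally, $1-x_*\ge\lambda/(50z^3)$ and $1-b\ge\lambda^z/(25z^2)$, and (11) completes (8). ∎

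**Intervals and gaps.** Define $T_{k,0},T_{k,1},S^\pm_{k,m}$ by (4), with $\lambda_k,\varphi_k$ in place of $\lambda,\varphi$. These are regular maps from $(-B_{k+1},B_{k+1})$ into $(-B_k,B_k)$. Put
$$K_k=[-\lambda_k,1],\qquad G_k=(\lambda_k\lambda_{k+1},b_k),\qquad\zeta_k=(-1)^k\lambda_0\cdots\lambda_{k-1}.$$
Then $K_k$ is the disjoint union of $T_{k,0}K_{k+1}$, $G_k$ and $T_{k,1}K_{k+1}$. For $0\le j<2^k$ let
$$T^k_j=T_{0,j_0}\circ\cdots\circ T_{k-1,j_{k-1}},\qquad\Delta_{k,j}=T_j^kK_k,\qquad G_{k,j}=T^k_jG_k.$$
Induction using (2) gives, on $K_k$,
$$T_0^k(y)=\zeta_ky,\qquad f\circ T^k_j=T^k_{j-1}\quad(j\ge1),\qquad f\circ T^k_0=T^k_{2^k-1}\circ f_k.\tag{12}$$
So the $\Delta_{k,j}$ are the usual $2^k$ disjoint intervals permuted cyclically by $f$. Let $X_k$ be their union and $L_k=|X_k|$. By (8) and Koebe's bound,
$$|G_{k,j}|\asymp|\Delta_{k,j}|\asymp|(T_j^k)'|\quad\text{on }[-1,1].$$
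In particular $L_k$ decays exponentially.

**Entry times.** For $k\ge1$ let $I_k=[-\beta_k,\beta_k]$, with $\beta_k=\alpha_{k-1}p_{k-1}$. Then $\zeta_kI_k$ is the restrictive interval of period $2^k$, whose first $2^k$ images have disjoint interiors. The rescaled return map extends $f_k$ to $I_k$. By (10), $\bar\varphi_k$ fixes $-\beta_k$ with derivative $\Lambda_{k-1}^{-2}$. Hence, by (8) and Koebe's bound,
$$|(\bar\varphi_k^{\,m})'|\asymp\Lambda_{k-1}^{-2m}\quad\text{on }[-\beta_k,b_k].\tag{13}$$
The intervals $S^\pm_{k,m}I_{k+1}$ tile the interior of $I_k$. Their points first reach $[-p_k,p_k]=\lambda_kI_{k+1}$ after $m$ steps of $f_k$.

A *word* $\omega$ of length $n$ starting at level $l\ge1$ assigns a letter, $0$ or $(m,\pm)$, to each level $l,\dots,l+n-1$. Let $S_\omega:I_{l+n}\to I_l$ be the corresponding composition. Define the weight and the time of the word by
$$\pi(\omega)=|S_\omega'(0)|,\qquad\tau(\omega)=\sum_{0\le d<n}m_{l+d}\,2^d.$$
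The images of the $S_\omega$ tile $I_l$ up to a countable set. On each image, $\tau(\omega)$ is the number of steps of $f_l$ needed to enter the restrictive interval of level $l+n$.

By (8), $I_k$ stays a fixed distance from $\pm B_k$, so all the $S_\omega$ have uniformly bounded distortion. Thus $\sum_\omega\pi(\omega)\asymp1$, and with (13),
$$\pi(\omega\omega')\asymp\pi(\omega)\pi(\omega'),\qquad\pi\big((m,\pm)\text{ at level }l\big)\asymp\Lambda_{l-1}^{-2m},\qquad\sum_\omega\pi(\omega)e^{\gamma\tau(\omega)/2^n}\le C^n.\tag{14}$$
The last bound holds for a small fixed $\gamma>0$, and follows from the first two by summing letter by letter.

Let $\sigma_t$ be the density at time $t$ of Lebesgue measure restricted to $\zeta_1I_1=[-p_0,p_0]$. One step sends the rest of $[-1,1]$ onto $[-\lambda_0,p_0)$ with density $\asymp1$. This set contains half of $[-p_0,p_0]$, and $f$ is even. Therefore
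$$\rho_t\asymp\sigma_t+\sigma_{t-1}\qquad(t\ge2).\tag{15}$$
Write $M_t(U)=\int_U\rho_t$. Since $\zeta_{l+2}I_{l+2}\subset\Delta_{l,0}$ and $X_l$ is invariant, (14) and (15) give
$$M_t([-1,1]\setminus X_l)\le C^{l+1}e^{-ct/2^l}.\tag{16}$$

**Lemma 2.** *One has $w(2^n)\ge cL_n$. For large $n$, $t\ge2^n$ and $l=n-\lceil2\log_2n\rceil$,*
$$w(t)\le C\sum_j\min\big(|\Delta_{l,j}|,M_t(\Delta_{l,j})\big)+Ce^{-cn^2}.\tag{17}$$

*Proof.* By (12), $f^{2^n}$ maps each $\Delta_{n,j}$ onto itself and is conjugate there to $f_n$ by $T^n_j$. Its derivative is bounded, by (9) and bounded distortion. Hence $\rho_{2^n}\ge c$ on $X_n$. For (17), use $1-e^{-r\rho}\le\min(1,r\rho)$ and (16). ∎

## IV. The convergence to the critical attractor for large inflexion

We now prove Theorem 1. For $z\ge10^9$ we have $u\ge66$ and $\varepsilon\le2.01u/z$. At $z=10^9$, $3000u^3<8.7\times10^8$, and $z/u^3$ increases with $z$. This gives the inequality between the two exponents.

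By Lemma 2,
$$w(2^n)\ge cL_n\ge c|\zeta_n|\ge ce^{-n\varepsilon}.$$
The first estimate follows, because $2.01<3\ln2$.

For the second, we show that the gaps stay relatively wide although $\alpha_k$ is close to $1$. The map $f_k$ sends $(\lambda_k,b_k)$ onto $G_k$, where $y\ge e^{-2\varepsilon}$. By (9),
$$\Big|\frac{d\ln y}{d\ln x}\Big|\le e^{2\varepsilon}\,2z\varepsilon(1+4z\varepsilon)\le33u^2.$$
Integrating and using (8),
$$33u^2\ln\frac{b_k}{\lambda_k}\ge\ln\frac{b_k}{\lambda_k\lambda_{k+1}}\ge\ln\alpha_{k+1}\ge\frac1{2z+1}.$$
Hence $(b_k/\lambda_k)^z-1\ge\eta:=1/(67u^2)$.

By (12), $T^k_{2^k-1}=1-a|\zeta_k|^z\psi_k$. So $\Delta_{k,2^k-1}$ and its gap are affine images of $[0,1]$ and $(\lambda_k^z,b_k^z)$. Their cross-ratio is
$$\frac{b_k^z-\lambda_k^z}{\lambda_k^z(1-b_k^z)}\ge\eta.$$
This configuration is the image of $(\Delta_{k,j},G_{k,j})$ under a regular inverse branch of an iterate of $f$. The cross-ratio is therefore at least $\eta$ for every $j$.

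Let $x,x'$ be the relative lengths of the two intervals of level $k+1$ inside $\Delta_{k,j}$. We have shown that $1-x-x'\ge\eta xx'$. With $v=\sqrt{xx'}\le\frac12$,
$$(\sqrt x+\sqrt{x'})^2\le1+2v-\eta v^2\le2-\eta/4.$$
It follows that $\sum_j|\Delta_{l,j}|^{1/2}\le\sqrt2\,(2-\eta/4)^{l/2}$.

An orbit visits $\Delta_{l,j}$ at most once in $2^l$ consecutive steps. The average of $M_t(\Delta_{l,j})$ over $2^n\le t<2^{n+1}$ is thus at most $2^{1-l}$. Average (17) and use $\min(x,y)\le\sqrt{xy}$:
$$\bar w_n\le C(1-\eta/8)^{l/2}+Ce^{-cn^2}\le Ce^{-n/(1100u^2)}.$$
By Markov's inequality, the fraction of $t\in[2^n,2^{n+1})$ with $w(t)>t^{-1/(1000u^2)}$ tends to zero. ∎

## V. The distribution of phases and the density in the gaps

From now on we assume (H). By (10), the convergence extends to compact subintervals of $(-\alpha,1)$. The estimates above pass to the limit maps (4), and Lemma 3 applies to those maps as well.

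For words of length $n$ starting at level $l$, define
$$A_{l,n}(\tau)=\sum_{\tau(\omega)=\tau}\pi(\omega).$$
For $0\le i<2^n$, and with $\vartheta=\Lambda^{3/2}$, put
$$\nu_{l,n}(i)=\sum_{v\ge0}A_{l,n}(i+v2^n),\qquad V_{l,n}(i)=\sum_{v\ge0}\vartheta^vA_{l,n}(i+v2^n).$$
We regard $\nu_{l,n}$ as a function modulo $2^n$. It is the weight of the *phase* $i$. Appending one letter shows that $\nu_{l,n+1}(i)\asymp\nu_{l,n}(i)$; for the lower bound, one of the letters $0$ and $(1,+)$ always gives the right residue.

**Lemma 3.** *For all large $n$, uniformly in $l$, the following hold.*

(a) *$V_{l,n}(i)\le C^n$, and $A_{l,n}(\tau)\ge C^{-n}$ for $0\le\tau\le2^{n+1}$.*

(b) *$V_{l,n}(i)\le n^CA_{l,n}(\tau)$ whenever $2^n/n\le\tau\le2^{n+1}$ and $\tau\equiv i\pmod{2^{n-1}}$.*

(c) *If $i=\sum_{d<q}i_d2^{dn}$ with $0\le i_d<2^n$, then*
$$\prod_{d<q}cA_{l+dn,n}(i_d)\le\nu_{l,qn}(i)\le\prod_{d<q}CV_{l+dn,n}(i_d).$$

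*Proof.* (a) Bound $\vartheta^v$ by $\vartheta^{\tau(\omega)/2^n}$. A letter $m$ then receives a factor of at most $\Lambda^{3m/4}$. At high levels this is summable against (14), because $\Lambda_l\to\Lambda$. At the finitely many remaining levels the factor is $\vartheta^{O(m2^{-n})}$, which is summable for large $n$. For the lower bound, every $\tau\le2^{n+1}$ is the time of a word with all $m\le4$.

(b) Split $\omega=\omega'\omega''$, where $\omega''$ consists of the last $R=\lceil3\log_2n\rceil$ letters. As in (a), summing over $\omega''$ costs at most $C^R$.

If $\tau(\omega')>2^n/n$, then $\tau(\omega')/2^{n-R}>n^2$. For large $n$ we have $2^{-R}\ln\vartheta\le\gamma/2$, so by (14) such words contribute at most $C^ne^{-\gamma n^2/2}$ to $V_{l,n}(i)$. By (a), this is less than $A_{l,n}(\tau)$.

The other words contribute at most $C^R\sum'\pi(\omega')$. The sum runs over $\omega'$ with $\tau(\omega')\le2^n/n$ and $\tau(\omega')\equiv\tau\pmod{2^{n-R}}$. Each such $\omega'$ can be completed to a word of time exactly $\tau$ by $R$ letters with $m\le4$. Hence $\sum'\pi(\omega')\le C^RA_{l,n}(\tau)$.

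(c) The lower bound follows by concatenating words. For the upper bound, consider raising $m$ by one at a given level, keeping the sign and sending $0$ to $(1,+)$. This operation is injective, and by (14) it changes the weight by a bounded factor. Adding $v$ to the phase takes at most $1+\log_2(1+v)$ such operations. So, for any level and length, $\nu(i-v)\le C(1+v)^C\nu(i)$. Consequently
$$\nu_{l,n+n'}(i_0+2^ni')\le C\sum_{v\ge0}A_{l,n}(i_0+v2^n)\,\nu_{l+n,n'}(i'-v)\le CV_{l,n}(i_0)\,\nu_{l+n,n'}(i').$$
Iterating proves (c). ∎

For the limit maps, $A_{n+n'}(i+2^ni')\ge cA_n(i)A_{n'}(i')$, and $D_n$ is multiplicative up to constants. Fekete's lemma gives the limits (5); we need $Q$ only on $[0,1]$. By (a) and (b), $Q$ and $h$ are unchanged if $A_n$ is replaced by the limit version $V_n$ of $V_{l,n}$. For $h$, the indices $i<2^n/n$ form a negligible fraction. For $Q$, take $\tau\in[2^{n-1},2^n)$ in (b).

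Jensen's inequality gives $Q(s)\ge\ln2-hs$. By (c), $Q(s)\le n^{-1}\ln\sum_i(CV_n(i))^s$ for each large $n$. Differentiating this at $s=0$ and letting $n\to\infty$ gives the first formula below. The second follows from Hölder's inequality and $\sum_iA_n(i)\le C$:
$$Q'(0^+)=-h,\qquad Q(s)\le(1-s)\ln2.\tag{18}$$

For the original map, put $\nu_k(i)=\nu_{1,k-1}(\lfloor i/2\rfloor)$. A point that lies in $\Delta_{k,j}$ at time $t$ lies in $\Delta_{k,0}$ at time $t+j$. Its first entry time into $\zeta_kI_k$ is therefore congruent to $t+j$ modulo $2^k$. The argument leading to (15) then gives
$$M_t(\Delta_{k,j})\le C\nu_k(t+j).\tag{19}$$

**Lemma 4.** *As $k\to\infty$, the following hold.*

(a) *$L_k=(1+o(1))C_0\,2^{-\mu k}$ for some $C_0>0$.*

(b) *If $j$ has probability proportional to $|G_{k,j}|$, then $-k^{-1}\ln|\Delta_{k,j}|\to\chi$ in probability.*

(c) *If $i$ is uniform modulo $2^k$, then $-k^{-1}\ln\nu_k(i)\to h$ in probability.*

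(d) *$k^{-1}\ln\sum_{i,j}\min(|\Delta_{k,j}|,\nu_k(i))\to\min_{0\le s\le1}[P(s)+Q(1-s)]$.*

*Proof.* (a) We have $L_k=\int_{K_k}F_k$, where $F_k=\sum_j|(T^k_j)'|$. The functions $\ln F_k$ are uniformly Lipschitz on $[-1,1]$. Let
$$\mathcal LF=|T_0'|\,F\circ T_0+|T_1'|\,F\circ T_1,\qquad l=\lfloor k/2\rfloor.$$
Replace the branches of levels $l$ and higher by their limits. By (H) and bounded distortion, each composition and the logarithm of its derivative change by $O(\theta^k)$, for some $\theta<1$. Hence $F_{k'}=(1+O(\theta^k))\mathcal L^{k'-l}F_l$ for $k'=k,k+1$.

The Ruelle–Perron–Frobenius theorem [9] states that $e^{-nP(1)}\mathcal L^nF$ converges exponentially to a multiple of a positive eigenfunction. The relative error is uniform when $\ln F$ has a bounded Lipschitz constant. Enlarging $\theta$ if necessary, we get $L_{k+1}/L_k=2^{-\mu}(1+O(\theta^k))$, which proves (a).

For the other parts, fix a large $n$. Cut the binary digits of $i$ and $j$, from level $1$ on, into $q=\lfloor(k-1)/n\rfloor$ blocks $i_d,j_d$ of length $n$. As $l\to\infty$, $A_{l,n}\to A_n$ and $V_{l,n}\to V_n$, and the same holds for the length factors. Lemma 3(c) and bounded distortion give
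$$E^{-1}\le\frac{|\Delta_{k,j}|}{\prod_dD_n(j_d)}\le E,\qquad E^{-1}\prod_dA_n(i_d)\le\nu_k(i)\le E\prod_dV_n(i_d).\tag{20}$$
Here $E=C_nC^q$, with $C$ independent of $n$. We let $k\to\infty$ first and $n\to\infty$ afterwards.

(b) By (20), $k^{-1}\ln\sum_j|\Delta_{k,j}|^s\to P(s)$. Apply the exponential Chebyshev inequality with $s$ on either side of $1$, where $P$ is differentiable.

(c) The blocks $i_d$ are independent and uniform. Apply the law of large numbers to both sides of (20).

(d) The upper bound follows from $\min(x,y)\le x^sy^{1-s}$. For the lower bound we use Chernoff's tilting argument [12]. Let $s\in[0,1]$ minimize $\sum_{i,j}D_n(j)^sA_n(i)^{1-s}$. Draw the pairs $(i_d,j_d)$ independently, with probabilities proportional to these terms. Put $x=\prod D_n(j_d)$, $y=\prod A_n(i_d)$ and $Z=\ln(x/y)$. Then
$$\min(x,y)=x^sy^{1-s}e^{-sZ^+-(1-s)Z^-}.$$
The mean of $Z$ is zero if $0<s<1$, nonpositive if $s=1$, and nonnegative if $s=0$. In every case the last factor is $e^{-o(q)}$ with probability tending to one. This gives the lower bound with the finite sums of (5) in place of $P$ and $Q$, up to $O(1/n)$. Those approximants are uniformly Lipschitz in $s$, so they converge uniformly. ∎

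The next lemma separates the effects of escape, phase and length on the density.

**Lemma 5.** *For large $k$, all $t\ge2^{k+1}$, all $j$ and almost every $x\in G_{k,j}$,*
$$k^{-C}\le\rho_t(x)\Big/\Big(\Lambda_k^{-t/2^k}\,\frac{\nu_k(t+j)}{|\Delta_{k,j}|}\Big)\le k^C.\tag{21}$$

*Proof.* Let $y\in G_k$. The branch $\varphi_k$ maps $G_k$ into itself. The branch $\bar\varphi_k$ sends $G_k$ below $-\lambda_k$ and keeps it there. The positive preimage of a point below $-\lambda_k$ exceeds $1$ and has no further preimage. So, for $m\ge1$, the preimages of $y$ under $f_k^m$ in $I_k$ are exactly
$$\pm\varphi_k\circ\bar\varphi_k^{\,m''}\circ\varphi_k^{m'}(y),\qquad m'+m''=m-1.$$
The iterate $\varphi_k^{m'}$ is regular on $(0,1)$ and fixes $p_k$, so its derivative on $G_k$ is $\asymp\Lambda_k^{-m'}$. Using (13) and $\Lambda_{k-1}^2/\Lambda_k\to\Lambda>1$, we find
$$\sum_{f_k^m(x)=y}|(f_k^m)'(x)|^{-1}\asymp\Lambda_k^{-m}.$$

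Now take $t\ge2^k$ and write $\lfloor t/2\rfloor=i+M2^{k-1}$, with $0\le i<2^{k-1}$, so that $M\ge1$. Decompose $\sigma_t$ according to the word by which an orbit first enters $\zeta_kI_k$. At odd times $\sigma_t$ vanishes on $\zeta_kG_k$. With (15), this gives
$$|\zeta_k|\,\rho_t(\zeta_ky)\asymp\Lambda_k^{-M}\sum_{v=0}^M\Lambda_k^vA_{1,k-1}(i+v2^{k-1}).$$
Both this sum and $\nu_k(t)$ lie between $A_{1,k-1}(i+2^{k-1})$ and $V_{1,k-1}(i)$. By Lemma 3(b), they agree up to a factor $k^C$. This settles the central gap for all $t\ge2^k$.

For general $j$, use (12) and keep a single inverse branch in each change of variables:
$$|\zeta_k\varphi_k'(y)|\,\rho_{t+j-2^k}(\zeta_k\varphi_k(y))\le|(T_j^k)'(y)|\,\rho_t(T^k_jy)\le|\zeta_k|\,\rho_{t+j}(\zeta_ky).$$
Both outer terms concern the central gap, at times congruent to $t+j$. Since $|\varphi_k'(y)|\asymp1$ and $|(T^k_j)'(y)|\asymp|\Delta_{k,j}|$, (21) follows. ∎

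## VI. The dynamic exponents and the shape of the oscillations

*Proof of Theorem 2.* Lemma 2 gives $w(2^n)\ge cL_n$. For $t\ge2^n$ it also gives $w(t)\le CL_l+Ce^{-cn^2}$, with $l=n-O(\ln n)$. Lemma 4(a) now yields the upper limit $-\mu$.

Let $Y_k=2^{-k}\sum_{i,j}\min(|\Delta_{k,j}|,\nu_k(i))$. As $t$ runs through $[2^n,2^{n+1})$, the phase $t+j$ is uniform modulo $2^k$ for every $k\le n$. Use (17) and (19) for an upper bound, and (21) with $k=n-1$ for a lower bound:
$$n^{-C}Y_{n-1}\le\bar w_n\le CY_l+Ce^{-cn^2}.$$
Lemma 4(d) proves (6).

The choice $s=1$ gives $\bar\mu\ge\mu$. The choice $s=d_f$, with (18), gives $\bar\mu\ge1-d_f$. The function $P(s)+Q(1-s)$ is convex, and by (18) its left derivative at $1$ is $h-\chi=-\kappa$. It attains its minimum at $1$ exactly when $\kappa\ge0$.

If $\kappa<0$, choose $\mu<\mu'<\bar\mu$. Markov's inequality gives $w(t)\le t^{-\mu'}$ at typical times, whereas $w(2^n)\ge c\,2^{-\mu n}$. ∎

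Levin and Przytycki [13] proved that $d_f$ tends to a limit $d_\infty<1$ as $z\to\infty$ through even integers. On the other hand, $\mu\le\varepsilon/\ln2$, because $L_k\ge|\zeta_k|$. Along even $z\to\infty$ we therefore have
$$\mu\to0,\qquad\liminf\bar\mu\ge1-d_\infty>0.\tag{22}$$
Thus $\kappa<0$ for all large even $z$. Also, $\mu$ cannot be proportional to $(1-d_f)^2$ throughout the family.

*Proof of Theorem 3.* Put $t_k=\kappa k2^k/\ln\Lambda$. Fix a small $\delta>0$ and a large integer $J$. Choose $t$ uniformly among the integers of the window
$$U_k=[(1+\delta)t_{k-1},\,(1-\delta)t_k].$$
For a level $l$ with $|l-k|\le J$, choose $j$ independently, with probability proportional to $|G_{l,j}|$. The window has length $\asymp k2^k$, so $t+j$ is asymptotically uniform modulo $2^l$, in total variation. Lemmas 4(b,c) and 5 give, with probability tending to one,
$$\ln\rho_t(x)=\kappa k-2^{-l}t\ln\Lambda+o(k)\qquad\text{for almost every }x\in G_{l,j}.$$
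This tends to $+\infty$ if $l\ge k$, and to $-\infty$ if $l<k$.

Apply Markov's inequality to the $2J+1$ levels. For all but a vanishing fraction of $t\in U_k$, the gaps of levels $k,\dots,k+J$ contribute their full length to the integral in (3), up to $o(L_k)$. The gaps of levels $k-J,\dots,k-1$ contribute $o(L_k)$.

Two regions remain. The set $X_{k+J+1}$ has length at most $C2^{-\mu J}L_k$. By (16), the complement of $X_{k-J}$ contributes at most $C^ke^{-c2^Jk}$, which is $o(L_k)$ once $J$ is large. Letting $k\to\infty$ and then $J\to\infty$, we conclude that $2w(t)/L_k\to1$ in probability on $U_k$.

Since $\xi(t_k)=k+o(1)$, we have $\lceil\xi(t)\rceil=k$ on $U_k$ for large $k$. The windows omit a set of upper density $O(\delta)$. A diagonal choice $\delta\to0$ therefore gives
$$w(t)=(1+o(1))\,\tfrac12C_0\,2^{-\mu\lceil\xi(t)\rceil}$$
at typical times. This is (7).

It remains to bound $\kappa$ for $z=2$. Lanford's enclosure of $g$ [14], truncated and rounded, reads
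$$g(x)=1-1.52763x^2+0.10482x^4+0.02671x^6-0.00353x^8+\mathcal E(x),$$
with $|\mathcal E|\le2\times10^{-4}$ and $|\mathcal E'|\le2\times10^{-3}$ on $[0,1]$. The polynomial is concave there. Evaluating it at $0.4$, $0.75$ and $1$ gives
$$\lambda<0.4,\qquad g(\lambda)>0.75,\qquad|g'|\le2.51\text{ on }[0,1],\qquad|g'|\ge2.07\text{ on }[0.75,1].$$

In $A_n(i)$, keep only the words whose $m_l$ are the binary digits of $i$. All intermediate points lie in $[-1,1]$. A digit $0$ contributes $\lambda$, and a digit $1$, with its two signs, contributes at least $2\lambda/2.51$. Hence
$$h\le\ln\alpha+\tfrac12\ln1.255.$$
The maps $T_0,T_1$ preserve $[-\lambda,1]$, and $\lambda/2.51\le|T_1'|\le\lambda/2.07$ there. So $P(1)\ge\ln(1.398\lambda)$ and $P(2)\le\ln(1.234\lambda^2)$. By convexity, $\chi\ge P(1)-P(2)$. Therefore
$$\kappa\ge\ln\frac{1.398}{1.234}-\frac12\ln1.255>0.124-0.114=0.01.\qquad∎$$

Equation (7) answers the question about the amplitude raised in Ref. [1]. The Fourier coefficients of $2^{\mu\{\xi\}}$ are $c_m=(2^\mu-1)/(\mu\ln2-2\pi im)$. The relative amplitude of the first harmonic is thus
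$$\frac{2|c_1|}{c_0}=\frac{2\mu\ln2}{\sqrt{(\mu\ln2)^2+4\pi^2}}.\tag{23}$$
With the value of $\mu$ computed in Ref. [3], this is about $0.176$ for $z=2$. At each step the volume drops by the factor $2^\mu\simeq1.741$.

## VII. Summary and Conclusions

We have studied the volume occupied by a uniform ensemble at the period-doubling threshold, in the limit of a fine partition at a fixed sampling ratio. For even $z$, the total length of the covering intervals fixes the exponent $\mu$ of its upper envelope. The time average has the exponent (6), which also involves the distribution of the phases with which orbits arrive.

When $\kappa>0$, as for the logistic map, the gaps of each level empty almost simultaneously on a logarithmic time scale. The volume is then asymptotically a staircase at typical times. Its modulation is a sawtooth in $\ln(t/\ln t)$, with the amplitude (23). When $\kappa<0$, typical times and powers of two obey different decay laws, so no single exponent describes the relaxation. Theorem 1 establishes this breakdown for every large real $z$, without any hypothesis on the convergence of renormalization.

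Several questions remain. The threshold $10^9$ comes from crude uniform estimates, and we have not located the change of sign of $\kappa$ or shown that it is unique. For $z$ other than an even integer, Theorems 2 and 3 are conditional on (H). Our results are asymptotic, so they do not control the finite times and partitions simulated in Ref. [1], and we have not treated the circle map studied there.
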